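\documentclass{amsart}

\usepackage[text={152mm,240mm},centering]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\begin{abstract}
Let $G$ be the group of automorphisms of $\C\langle x,y\rangle$ which fix $xy-yx$. We study its action on irreducible pairs of matrices. Berest and Wilson showed that $G$ is transitive on the Calogero--Moser spaces, where the commutator is a scalar plus a matrix of rank one. In this paper the commutator is arbitrary. We classify all orbits containing a pair $(X,Y)$ in which $X$ has distinct eigenvalues: such an orbit is determined by $[X,Y]$ and by the symmetric bilinear forms for which $X$ and $Y$ are self-adjoint. It follows that $G$ has a dense orbit for every conjugacy class of the commutator, and that the entries of the commutator generate the field of $G$-invariants. On these orbits the action is infinitely transitive up to transposition. For a large family of commutators we prove transitivity on all Hermitian pairs. Finally, we use rational Cherednik algebras to show that transitivity fails in general, even when there is no invariant bilinear form.
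\end{abstract}

\title{AUTOMORPHISMS OF THE FREE ALGEBRA AND PAIRS OF MATRICES WITH A GIVEN COMMUTATOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\C\langle x,y\rangle$ be the free associative algebra of rank two, and let $G$ be the group of its automorphisms fixing $xy-yx$. By the theorem of Czerniakiewicz and Makar-Limanov \cite{Cz,ML}, the full automorphism group is generated by $G$ and the rescalings of $x$, and $G$ acts on pairs $p=(X,Y)$ of $n\times n$ matrices through the group generated by
\begin{equation}\label{gens}
(X,Y)\mapsto (X+P(Y),\,Y),\qquad (X,Y)\mapsto (X,\,Y+Q(X)),
\end{equation}
where $P$ and $Q$ are polynomials. A pair is \emph{irreducible} if $X$ and $Y$ have no common invariant subspace other than $0$ and $\C^n$. For a conjugacy class $\KK$ of traceless matrices, put
$$
\CC(\KK):=\{(X,Y)\ \text{irreducible}\ :\ [X,Y]\in\KK\}/\GL_n(\C).
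$$
These varieties form a $G$-stable partition of the space of $n$-dimensional simple $\C\langle x,y\rangle$-modules.

The action of automorphisms of a free algebra of rank $m$ on its modules was studied by Reichstein \cite{Re}. He proved infinite transitivity on the simple modules of dimension $n$ when $m\ge n+1$, and weaker analogues for all $m\ge 3$. In rank two the commutator obstructs any such statement, just as Higman's invariant does for the free group of rank two (see \cite{MW}). Here the basic result is due to Berest and Wilson \cite{BW}. If $\KK$ consists of the traceless matrices $Z$ with $\mathrm{rk}(Z+I_n)=1$, then $\CC(\KK)$ is the Calogero--Moser space $\CC_n$, and they showed that $G$ acts on it transitively. This action was later proved to be doubly transitive \cite{BEE} and then infinitely transitive \cite{Ku}. For groups attached to cyclic quivers, transitivity was established in \cite{CEEF,CEET}. In all these results the moment map equation has a right-hand side of rank one.

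This leaves the rank two problem for a general commutator. \emph{Does $G$ have a dense orbit on every $\CC(\KK)$? Is the action transitive?} To our knowledge, both questions were open. We answer the first one positively and the second one negatively.

There is one evident invariant besides the commutator. Let $B(p)$ be the space of symmetric bilinear forms on $\C^n$ for which both $X$ and $Y$ are self-adjoint. It is preserved by \eqref{gens}, and for irreducible $p$ it is either zero or spanned by a nondegenerate form. We call $p$ \emph{regular} if its $G$-orbit contains a pair whose first matrix has $n$ distinct eigenvalues. Our main result classifies the orbits of such pairs. No quotient by conjugation is taken in it.

\begin{theorem}\label{th1}
Two regular irreducible pairs $p=(X,Y)$ and $p'=(X',Y')$ of size $n$ lie in the same $G$-orbit if and only if
$$[X,Y]=[X',Y']\quad\text{and}\quad B(p)=B(p').$$
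The orbit of $p$ has dimension $n^2+1$ if $B(p)=0$, and $n(n+3)/2$ otherwise.
\end{theorem}

For $n\ge2$, a pair whose commutator has rank at most one is reducible \cite{La}. So the following statement covers all non-empty varieties $\CC(\KK)$ with $n\ge 2$.

\begin{corollary}\label{cor1}
Let $\KK$ be any conjugacy class of traceless matrices of rank at least two. Then $\CC(\KK)$ is irreducible of dimension $\dim\KK+2$. Its regular points form a dense open subset consisting of at most two $G$-orbits. In particular, $G$ has a dense open orbit on $\CC(\KK)$.
\end{corollary}

\begin{corollary}\label{cor2}
Every $G$-invariant rational function on $\Mat_n(\C)\times\Mat_n(\C)$ is a rational function of the entries of $[X,Y]$.
\end{corollary}

Our method comes from the paper of Chen, A.~Eshmatov, F.~Eshmatov and Futorny \cite{CEEF}. They observed that the one-parameter subgroups of $G$ are Hamiltonian flows, whose Hamiltonians generate the coordinate ring of $\CC_n$. Hence the corresponding vector fields span every tangent space, all orbits are open, and connectedness leaves room for only one of them.

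For a general $\KK$ the generation statement is false. Indeed, $G$ commutes with the transposition $p\mapsto p^{\mathrm t}:=(X^{\mathrm t},Y^{\mathrm t})$, so these Hamiltonians cannot distinguish $p$ from $p^{\mathrm t}$. We therefore work along a single orbit, with all local functions whose Hamiltonian vector fields are tangent to it. These functions are closed under Poisson brackets. In the coordinates of Kazhdan, Kostant and Sternberg \cite{KKS} they include an explicit family of functions, and we show that its differentials have the maximal possible rank unless the pair is symmetric. An irreducibility theorem of Crawley-Boevey \cite{CB1} supplies the connectedness. Arguments by infinitesimal transitivity also appear in the ergodic theory of character varieties \cite{PX,GX}. The quadratic Hamiltonians that we use are classical limits of the Casimir operators studied in \cite{MTL}, where transposition causes a similar obstruction.

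Our second result concerns several pairs at once. Let us say that $p$ and $p'$ are \emph{related} if $p'$ is conjugate to $p$ or to $p^{\mathrm t}$. This property is preserved by the diagonal action of $G$.

\begin{theorem}\label{th2}
Let $p_1,\dots,p_k$ be regular irreducible pairs of arbitrary sizes, and let $p_i'\in G\cdot p_i$. Suppose that the $p_i$ are pairwise unrelated, and that so are the $p_i'$. Then there is $g\in G$ with $g\cdot p_i=p'_i$ for all $i$.
\end{theorem}

All points of $\CC_n$ are regular by a lemma of Shiota (see \cite{W,BW}). Thus Theorems~\ref{th1} and \ref{th2} extend the transitivity theorems of \cite{BW} and \cite{Ku}.

For Hermitian matrices, regularity is often automatic. Let $G_\R$ be the subgroup generated by the maps \eqref{gens} with real $P$ and $Q$. For a skew-Hermitian matrix $Z$, let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $\sqrt{-1}\,Z$, counted with multiplicity.

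\begin{theorem}\label{th3}
Let $Z$ be a traceless skew-Hermitian matrix of size $n\ge3$. Assume that $n$ has no divisor $m$ with $2\le m\le\min(n_+,n_-)$; this holds, for instance, if $n$ is prime or $n_+=1$. Then:
\begin{enumerate}
\item[1.] Every irreducible pair of Hermitian matrices with commutator $Z$ is regular.
\item[2.] If, in addition, no proper non-empty subfamily of the eigenvalues of $Z$ has sum zero, then $G_\R$ acts transitively on the set of all Hermitian pairs with commutator $Z$.
\end{enumerate}
\end{theorem}

One might expect that bilinear forms, symmetric or skew-symmetric, account for every failure of transitivity. They do not.

\begin{theorem}\label{th4}
Let $N\ge 2$, and let $\tau$ be an irreducible representation of the symmetric group $S_{N-1}$ of dimension $m$. There is an irreducible pair of size $Nm$ such that, throughout its $G$-orbit, the first matrix has at most $N$ distinct eigenvalues. In particular, $G$ is not transitive on $\CC(\KK)$ for the class $\KK$ of diagonalizable $15\times15$ matrices with eigenvalues $3,0,-2$ of multiplicities $4,5,6$, although no pair in $\CC(\KK)$ is self-adjoint for a nondegenerate bilinear form.
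\end{theorem}

We do not classify the non-regular orbits. The commutators in Theorem~\ref{th4} have integer eigenvalues, which suggests:

\begin{conjecture}
If $\Tr Z=0$ is, up to a scalar, the only $\mathbb{Q}$-linear relation among the $n$ eigenvalues of $Z\in\KK$, then $G$ acts transitively on $\CC(\KK)$.
\end{conjecture}

Section~\ref{sec2} collects the facts that we need about orbits and about the fibres of the commutator map. In Section~\ref{sec3} we construct Hamiltonian vector fields tangent to an orbit, and in Section~\ref{sec4} we use them to find its closure. Section~\ref{sec5} shows that $G$ can separate the spectra of unrelated pairs. Theorems~\ref{th1} and \ref{th2} and the two corollaries are proved in Section~\ref{sec6}, Theorem~\ref{th3} in Section~\ref{sec7}, and Theorem~\ref{th4} in Section~\ref{sec8}. A lemma from linear algebra is left to the Appendix.

\section{The group $G$ and the fibres of the commutator map}\label{sec2}

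\subsection{Generalities}
The maps \eqref{gens} preserve $[X,Y]$, $B(p)$ and the algebra generated by $X$ and $Y$. They commute with conjugation and transposition. Note also that $(X,Y)\mapsto(Y,-X)$ is a product of such maps.

We let $G$ act diagonally on products of spaces of pairs. Its image is generated by the one-parameter groups
\begin{equation}\label{flows}
(X,Y)\mapsto(X+tY^j,Y),\qquad (X,Y)\mapsto(X,Y+tX^j),\qquad j\ge0 .
\end{equation}
Hence \cite[Propositions 1.3 and 1.5]{AFKKZ} give:

\begin{lemma}\label{orbits}
Every $G$-orbit $G\cdot p$ is a locally closed subvariety. It is the image of a map
$$\C^M\to G\cdot p,\qquad (t_1,\dots,t_M)\mapsto g_1(t_1)\cdots g_M(t_M)\cdot p,$$
where each $g_i$ is one of the groups \eqref{flows}. In particular, orbits are smooth and irreducible, and two orbits with the same closure coincide.
\end{lemma}

For the same reason the orbits of $G\times\GL_n(\C)$ are locally closed.

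We say that a matrix has \emph{simple spectrum} if its eigenvalues are distinct. Let $x=\mathrm{Diag}[x_1,\dots,x_n]$ have simple spectrum. The equation $[x,Y]=C$ is solvable if and only if $C$ has zero diagonal. Its solutions are then the matrices $Y=Y(x,y,C)$, $y\in\C^n$, with entries
\begin{equation}\label{moser}
Y_{aa}=y_a,\qquad Y_{ab}=\frac{C_{ab}}{x_a-x_b}\quad (a\ne b).
\end{equation}
The invariant subspaces of $x$ are the coordinate subspaces. So $(x,Y)$ is irreducible if and only if $C$ is \emph{strongly connected}, that is, the directed graph with an edge $a\to b$ for each $C_{ab}\neq0$ is strongly connected. If $C$ is skew-symmetric, then $Y$ is symmetric.

\subsection{Fibres of the commutator map}
Let $F_Z$ be the variety of irreducible pairs with commutator $Z$.

\begin{proposition}\label{fibre}
If $F_Z$ is non-empty, then it is smooth and irreducible of dimension $n^2+1$.
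\end{proposition}

\begin{proof}
The image of the differential of $(X,Y)\mapsto[X,Y]$ is the orthogonal complement, for the trace form, of the common centralizer of $X$ and $Y$. At an irreducible pair this image is $\mathfrak{sl}_n$. Thus $F_Z$ is smooth of pure dimension $2n^2-(n^2-1)$.

To prove irreducibility, we encode the class $\KK$ of $Z$ by a quiver, as in \cite{CB2}. Let $\prod_{j=1}^w(t-\xi_j)$ be the minimal polynomial of $Z$. Put $V_j:=\im\big((Z-\xi_1)\cdots(Z-\xi_j)\big)$ and $\alpha_j:=\dim V_j$ for $0\le j\le w-1$. Among the matrices annihilated by this polynomial, the ranks $\alpha_j$ determine the conjugacy class. Consider the variety $R$ of all collections
$$X,Y\in\Mat_n(\C),\qquad \pi_j:\C^{\alpha_{j-1}}\to\C^{\alpha_j},\qquad \iota_j:\C^{\alpha_j}\to\C^{\alpha_{j-1}}\qquad(1\le j\le w-1)$$
which satisfy
$$[X,Y]-\iota_1\pi_1=\xi_1,\qquad \pi_j\iota_j-\iota_{j+1}\pi_{j+1}=\xi_{j+1}-\xi_j\qquad(1\le j\le w-1),$$
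where $\iota_w\pi_w:=0$. This is the variety of representations, of dimension vector $\alpha$, of a deformed preprojective algebra. Its quiver is a loop with one leg attached.

Let $R^\circ\subset R$ be the open subset where $(X,Y)$ is irreducible, all $\pi_j$ are surjective and all $\iota_j$ are injective. Its points are simple representations. For such a point the relations identify $\C^{\alpha_j}$ with the image of $\prod_{i\le j}([X,Y]-\xi_i)$ and give $\prod_{i\le w}([X,Y]-\xi_i)=0$, so $[X,Y]\in\KK$. Conversely, a pair in $F_Z$ gives a point of $R^\circ$: take for $\iota_j$ the inclusion $V_j\subset V_{j-1}$ and for $\pi_j$ the map $Z-\xi_j$. Thus $R^\circ$ maps onto the variety $P_\KK$ of irreducible pairs with commutator in $\KK$.

By \cite[Theorem 1.2]{CB1}, if a deformed preprojective algebra has a simple representation of dimension vector $\alpha$, then the variety of all its representations of dimension vector $\alpha$ is irreducible. Hence $P_\KK$ is irreducible. Finally, $P_\KK\cong\GL_n(\C)\times_LF_Z$, where $L$ is the centralizer of $Z$. The group $L$ is connected, being the group of units of an algebra. Therefore $F_Z$ is connected.
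\end{proof}

Next, let $\beta$ be a nondegenerate symmetric form for which $Z$ is skew-adjoint. Let $F_{Z,\beta}$ be the variety of $\beta$-self-adjoint pairs $(X,Y)$ with commutator $Z$ such that $X$ has simple spectrum.

\begin{lemma}\label{symfibre}
$F_{Z,\beta}$ is irreducible of dimension $n(n+3)/2$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is the standard form. A symmetric matrix with simple spectrum can be written as $X=gxg^{-1}$ with $g\in\mathrm{SO}_n(\C)$. The matrix $C=g^{-1}Zg$ is skew-symmetric, so it has zero diagonal. The solutions of $[X,Y]=Z$ are the matrices $gY(x,y,C)g^{-1}$, and all of them are symmetric. Hence $F_{Z,\beta}$ is the image of the irreducible variety of triples $(g,x,y)$, and its dimension is $n(n+1)/2+n$.
\end{proof}

For a regular irreducible pair $p$ with commutator $Z$, we define $\overline F(p)$ to be the closure of $F_Z$ if $B(p)=0$, and the closure of $F_{Z,\beta}$ if $B(p)=\C\beta$. This is an irreducible variety which depends only on $Z$ and $B(p)$. It contains $G\cdot p$, because the pairs whose first matrix has simple spectrum are dense in $G\cdot p$.

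We will also need the following lemma, which is proved in the Appendix.

\begin{lemma}\label{zerodiag}
A traceless matrix of rank at least two is conjugate to a strongly connected matrix with zero diagonal.
\end{lemma}

\section{Hamiltonian vector fields tangent to an orbit}\label{sec3}

\subsection{Coordinates}
In order to treat several pairs together, let $A:=\Mat_{n_1}(\C)\times\dots\times\Mat_{n_k}(\C)$, regarded as an algebra of block diagonal matrices of size $n=n_1+\dots+n_k$. The space $A\times A$ has the symplectic form $d\theta$, where $\theta:=\Tr(Y\,dX)$. The Hamiltonian vector field $v_f$ of a function $f$ is defined by $v_f\,\rfloor\,d\theta=-df$. The flows \eqref{flows} have Hamiltonians $\Tr Y^{j+1}/(j+1)$ and $-\Tr X^{j+1}/(j+1)$.

Let $U\subset A\times A$ be the open set where $X$ has $n$ distinct eigenvalues. Let $\widetilde U$ be the space of quadruples $(g,x,y,C)$, where $g\in A$ is invertible, $x$ is diagonal with simple spectrum, $y\in\C^n$, and $C\in A$ has zero diagonal. The map
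$$\Phi:\widetilde U\to U,\qquad (g,x,y,C)\mapsto\big(gxg^{-1},\ gY(x,y,C)g^{-1}\big)$$
is a surjective submersion. Its fibres are the choices of an ordered eigenbasis in each block. So a function of $(x,y,C)$ which is invariant under conjugation of $C$ by diagonal matrices defines, locally, a function on $U$. We will use
$$x_a,\qquad y_a,\qquad t_{ab}:=C_{ab}C_{ba},\qquad c_{abc}:=C_{ab}C_{bc}C_{ca}.$$
Here and below, the indices of $t_{ab}$ and $c_{abc}$ are distinct and belong to one block.

Put $E:=C_{ab}E_{ab}+C_{ba}E_{ba}$, where $E_{ab}$ are the matrix units. Let $\delta_{ab}$ be the vector field on $\widetilde U$ given by
$$\dot g=gE,\qquad \dot x=0,\qquad\dot y=0,\qquad \dot C=[C,E].$$
Note that $[C,E]$ has zero diagonal. For $c\ne a,b$ we have
\begin{equation}\label{delta}
\delta_{ab}(C_{ac})=-C_{ab}C_{bc},\qquad \delta_{ab}(C_{ca})=C_{cb}C_{ba},
\end{equation}
and $\delta_{ab}$ annihilates the entries of $C$ having neither index in $\{a,b\}$.

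\begin{lemma}\label{fields}
The vector fields $-\partial/\partial y_a$, $\partial/\partial x_a$ and $\delta_{ab}$ project under $\Phi$ to the Hamiltonian vector fields of $x_a$, $y_a$ and $t_{ab}$ respectively.
\end{lemma}

\begin{proof}
Let $\omega:=g^{-1}dg$. Since $dX=g(dx+[\omega,x])g^{-1}$ and $[x,Y(x,y,C)]=C$, we get
$$\Phi^*\theta=\sum_ay_a\,dx_a+\Tr(C\omega).$$
The first two claims follow. For the third, we use $d\omega=-\omega\wedge\omega$ to compute
\begin{equation*}
\delta_{ab}\,\rfloor\,d\Tr(C\omega)=\Tr([C,E]\,\omega)-\Tr(E\,dC)-\Tr(C\,[E,\omega])=-\Tr(E\,dC)=-dt_{ab}.\qedhere
\end{equation*}
\end{proof}

\subsection{Tangent Hamiltonians}
Let $\OO\subset A\times A$ be a $G$-orbit which meets $U$.

\begin{proposition}\label{tangent}
The Hamiltonian vector fields of the functions
\begin{equation}\label{list}
x_a,\qquad y_a,\qquad t_{ab},\qquad c_{abc}-c_{acb}
\end{equation}
are tangent to $\OO$.
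\end{proposition}

\begin{proof}
Fix a point of $\OO\cap U$. Let $\HH$ be the set of germs of holomorphic functions on $U$ at this point whose Hamiltonian vector fields are tangent to $\OO$ along $\OO$. By the chain rule, a holomorphic function of elements of $\HH$ lies in $\HH$. The bracket of two vector fields tangent to a submanifold is again tangent to it. So $v_f(h)\in\HH$ whenever $f,h\in\HH$.

The functions $\Tr X^j$ and $\Tr Y^j$ belong to $\HH$. As the eigenvalues $x_a$ are distinct, they are holomorphic functions of the $\Tr X^j$. Hence $x_a\in\HH$. By \eqref{moser},
$$\Tr Y^2=\sum_ay_a^2-2\sum_{a<b}\frac{t_{ab}}{(x_a-x_b)^2}.$$
Applying $\partial/\partial y_a$ and using Lemma~\ref{fields}, we get $y_a\in\HH$. Therefore $\HH$ contains
$$\frac{\partial^2\Tr Y^2}{\partial x_a\,\partial x_b}=\frac{12\,t_{ab}}{(x_a-x_b)^4},$$
and so $t_{ab}\in\HH$. Finally, \eqref{delta} gives $\delta_{ab}(t_{ac})=c_{acb}-c_{abc}$, so this function is in $\HH$ as well.
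\end{proof}

In particular, the vector fields of Lemma~\ref{fields} are tangent to the manifold $\Phi^{-1}(\OO)$.

\section{Open orbits}\label{sec4}

In this section $\OO$ is the orbit of a point $(p_1,\dots,p_k)\in U$ in which every $p_i$ is irreducible. Fix a non-empty connected open subset $\Omega$ of $\Phi^{-1}(\OO)$. If a holomorphic function vanishes on $\Omega$, then so do its derivatives along the $\delta_{ab}$. We will use this twice.

\begin{lemma}\label{edges}
If $a\ne b$ belong to one block, then $C_{ab}$ does not vanish identically on $\Omega$.
\end{lemma}

\begin{proof}
Write $a\to b$ if $C_{ab}\not\equiv0$ on $\Omega$. Suppose that $a\to b\to c$ with $a\ne c$. Then $\delta_{ab}(C_{ac})=-C_{ab}C_{bc}\not\equiv0$, so $a\to c$. Each block of $C$ is strongly connected at every point of $\Omega$, and the claim follows.
\end{proof}

Shrinking $\Omega$, we may assume that none of these entries vanishes on it. Fix a point of $\Omega$ and an index $a$. After conjugating $C$ by a diagonal matrix, we can arrange that
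\begin{equation}\label{gauge}
C_{ja}=-C_{aj}\quad\text{for all } j.
\end{equation}
With this normalization,
\begin{equation}\label{flatgauge}
c_{abc}+c_{acb}=-C_{ab}C_{ac}\,(C_{bc}+C_{cb}).
\end{equation}

\begin{definition}
A triple $\{a,b,c\}$ of indices in one block is \emph{flat} if $c_{abc}+c_{acb}\equiv0$ on $\Omega$.
\end{definition}

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(i)] If two of the four triples contained in $\{a,b,c,d\}$ are flat, then all four are flat.
\item[(ii)] Let $\{a,b,c\}$ be a flat triple in the $i$-th block, and let $B(p_i)=0$. Then this block contains an index $d\notin\{a,b,c\}$ such that none of $\{a,b,d\}$, $\{b,c,d\}$, $\{c,a,d\}$ is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\{a,b,c\}$ and $\{a,b,d\}$ be flat. By \eqref{delta}, the function $\delta_{ad}(c_{abc}+c_{acb})$ equals
$$-C_{ad}C_{db}C_{bc}C_{ca}+C_{ab}C_{bc}C_{cd}C_{da}-C_{ad}C_{dc}C_{cb}C_{ba}+C_{ac}C_{cb}C_{bd}C_{da}.$$
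It vanishes on $\Omega$, and it is invariant under diagonal conjugation. Evaluate it at a point of $\Omega$, normalized as in \eqref{gauge}. By \eqref{flatgauge} we have $C_{cb}=-C_{bc}$, so we obtain
$$C_{ad}C_{bc}\,\big(C_{ac}(C_{bd}+C_{db})-C_{ab}(C_{cd}+C_{dc})\big)=0.$$
Since $\{a,b,d\}$ is flat, $C_{bd}+C_{db}=0$. Hence $C_{cd}+C_{dc}=0$, and $\{a,c,d\}$ is flat. Interchanging $a$ and $b$, we see that $\{b,c,d\}$ is flat too.

(ii) Suppose that $\{a,b,d\}$ is flat for every $d\neq a,b$ in the block. By (i), all triples containing $a$ are then flat. By \eqref{flatgauge}, the $i$-th block of $C$ is skew-symmetric in the normalization \eqref{gauge}. The corresponding blocks of $x$ and $Y(x,y,C)$ are symmetric, which contradicts $B(p_i)=0$. So some $\{a,b,d\}$ is not flat. By (i), neither are $\{b,c,d\}$ and $\{c,a,d\}$.
\end{proof}

We can now compute the closure of the orbit.

\begin{proposition}\label{dense}
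The orbit $\OO$ is a dense open subset of $\overline F(p_1)\times\dots\times\overline F(p_k)$.
\end{proposition}

\begin{proof}
The product is irreducible and contains $\OO$, which is locally closed. So it suffices to show that $\dim\OO\ge\sum_i\dim\overline F(p_i)$.

Choose a point of $\Omega$ at which $c_{abc}+c_{acb}\ne0$ for all triples that are not flat. Let $W$ be the span of the differentials of the functions \eqref{list} at this point. Since $d\theta$ is nondegenerate, Proposition~\ref{tangent} gives $\dim\OO\ge\dim W$. Different blocks involve different coordinates on $\widetilde U$, so we can count block by block. Consider the $i$-th block and write $r=n_i$.

The forms $dx_a$, $dy_a$ and $d\log t_{ab}$ $(a<b)$ are linearly independent, and their number is
$$2r+\binom r2=\frac{r(r+3)}2.$$
If $B(p_i)\ne0$, this is $\dim\overline F(p_i)$.

Now let $B(p_i)=0$. We claim that $d\log c_{abc}\in W$ for every triple in the block. Since $c_{abc}c_{acb}=t_{ab}t_{bc}t_{ca}$, we have
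$$d(c_{abc}-c_{acb})\equiv(c_{abc}+c_{acb})\,d\log c_{abc}$$
modulo the forms $d\log t_{ab}$, $d\log t_{bc}$, $d\log t_{ca}$. This proves the claim for the triples that are not flat. For a flat triple, choose $d$ as in Lemma~\ref{flat}(ii) and use the identity
$$c_{abc}\,t_{ad}\,t_{bd}\,t_{cd}=c_{abd}\,c_{bcd}\,c_{cad}.$$

Number the indices of the block by $1,\dots,r$. The forms $d\log c_{1ab}$ with $1<a<b$ are independent of each other and of the forms already counted. So the block contributes at least
\begin{equation*}
\frac{r(r+3)}2+\binom{r-1}2=r^2+1=\dim\overline F(p_i).\qedhere
\end{equation*}
\end{proof}

\section{Spectra of regular pairs}\label{sec5}

To apply Proposition~\ref{dense} to several pairs, we have to make the spectra of their first matrices disjoint. We will use the following result.

\begin{theorem}[\cite{Lo}]\label{loewy}
Let $Y$ be a strongly connected matrix of size $n\ge4$. Assume that for every partition $\{1,\dots,n\}=I\sqcup J$ with $|I|,|J|\ge2$, one of the submatrices $Y_{I\times J}$, $Y_{J\times I}$ has rank at least two. If $Y'$ has the same principal minors as $Y$, then $Y'$ or $Y'^{\mathrm t}$ is conjugate to $Y$ by a diagonal matrix.
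\end{theorem}

The conclusion also holds for $n\le3$ if the off-diagonal entries of $Y$ are non-zero. Indeed, the principal minors determine the entries $Y_{aa}$ and the products $Y_{ab}Y_{ba}$. For $n=3$ they also determine the sum and the product of $Y_{12}Y_{23}Y_{31}$ and $Y_{13}Y_{32}Y_{21}$, and these two numbers are interchanged by transposition.

\begin{lemma}\label{general}
The orbit of a regular irreducible pair has a dense open subset on which $X$ has simple spectrum and, in an eigenbasis of $X$,
$$Y_{ab}\ne0\ \ (a\ne b),\qquad Y_{ac}Y_{bd}\ne Y_{ad}Y_{bc}\ \ (a,b,c,d\ \text{distinct}).$$
\end{lemma}

\begin{proof}
These conditions are Zariski open, so it is enough to satisfy them at one point. By Lemma~\ref{edges}, we can satisfy the first one. After clearing denominators, the second becomes
$$C_{ac}C_{bd}\,(x_a-x_d)(x_b-x_c)-C_{ad}C_{bc}\,(x_a-x_c)(x_b-x_d)\ne0.$$
The left-hand side is a non-zero polynomial in $x$. The fields $\partial/\partial x_a$ are tangent to the preimage of the orbit, so we can vary $x$ freely in a small neighbourhood while keeping $C$ fixed.
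\end{proof}

\begin{proposition}\label{separate}
Let $p$ and $p'$ be regular irreducible pairs of sizes $n$ and $n'$. If the first matrices of $g\cdot p$ and $g\cdot p'$ have a common eigenvalue for every $g\in G$, then $p$ and $p'$ are related.
\end{proposition}

\begin{proof}
Let $\OO$ be the orbit of $(p,p')$, and write its points as $(X,Y;X',Y')$. Consider the points at which both $X$ and $X'$ have simple spectrum. Let $l\ge1$ be the least number of common eigenvalues of $X$ and $X'$ at such a point, and let $\OO^\circ$ be the dense open subset where this minimum is attained.

At a point of $\OO^\circ$, choose eigenbases numbered so that $x_a=x'_a$ for $a\le l$. By the minimality of $l$, these equalities persist at all nearby points of $\OO$. Differentiating the first of them along the flow $(X+tY^3,Y)$, we obtain
\begin{equation}\label{cubes}
(Y^3)_{11}=(Y'^3)_{11}.
\end{equation}

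Since $\OO$ is irreducible, we can choose the point so that both pairs satisfy the conditions of Lemma~\ref{general}. Suppose that $l<n$, and take $b>l$. There is a polynomial $Q$ with $Q(X)=E_{bb}$ and $Q(X')=0$. The point $(X,Y+E_{bb};X',Y')$ also lies in $\OO^\circ$, so \eqref{cubes} holds for it. But
$$\big((Y+E_{bb})^3\big)_{11}=(Y^3)_{11}+Y_{1b}Y_{b1}\ne(Y^3)_{11},$$
which is a contradiction. Hence $l=n$, and by symmetry $l=n'$.

Thus $X$ and $X'$ have the same characteristic polynomial on $\OO^\circ$, and so on all of $\OO$. At the chosen point, $X$ and $X'$ are represented by the same diagonal matrix. Apply the transformations $(X,Y)\mapsto(Y+Q(X),-X)$, which belong to $G$. They show that $\det(Y+D)=\det(Y'+D)$ for every diagonal matrix $D$. So $Y$ and $Y'$ have the same principal minors. By Theorem~\ref{loewy} and the remark after it, the pairs $(X,Y)$ and $(X',Y')$ are related. Hence so are $p$ and $p'$.
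\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{th1}]
The conditions are necessary, as $G$ preserves the commutator and $B(p)$. If they hold, then $\overline F(p)=\overline F(p')$. By Proposition~\ref{dense} with $k=1$, this variety is the closure of both orbits. So the orbits coincide, by Lemma~\ref{orbits}. The dimensions are given by Proposition~\ref{fibre} and Lemma~\ref{symfibre}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Consider the orbit of $(p_1,\dots,p_k)$. For each $i$, the condition that the first matrix of the $i$-th pair has simple spectrum defines a non-empty open subset of it. By Proposition~\ref{separate}, so does the condition that the first matrices of the $i$-th and $j$-th pairs have disjoint spectra, for $i\ne j$. The orbit is irreducible, so it meets $U$. By Proposition~\ref{dense}, its closure is $\prod_i\overline F(p_i)$. The same argument applies to $(p'_1,\dots,p'_k)$, and $\overline F(p'_i)=\overline F(p_i)$. Hence the two orbits coincide.
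\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
By Lemma~\ref{zerodiag} and \eqref{moser}, there is a regular irreducible pair with commutator in $\KK$. By Proposition~\ref{fibre} and its proof, the variety $P_\KK$ of all irreducible pairs with commutator in $\KK$ is irreducible of dimension $n^2+1+\dim\KK$. The group $\mathrm{PGL}_n(\C)$ acts on it freely, so $\dim\CC(\KK)=\dim\KK+2$. Regularity is an open condition, so the regular pairs form a dense open subset of $P_\KK$.

Let $p,p'\in P_\KK$ be regular. If $B(p)=B(p')=0$, we conjugate $p'$ so that the commutators become equal. If both spaces are non-zero, we first conjugate both pairs into pairs of symmetric matrices. Their commutators are then similar skew-symmetric matrices. Such matrices are orthogonally similar \cite[Chapter XI]{Ga}, so we can make them equal without changing the form. In both cases Theorem~\ref{th1} shows that $p$ and $p'$ lie in one orbit of $G\times\GL_n(\C)$. Thus there are at most two regular orbits. One of them is dense, and it is open because it is locally closed.
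\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
For $n=1$ the translations act transitively. Let $n\ge2$, and let $Z$ be a general traceless matrix. By Lemma~\ref{zerodiag}, there is a regular pair $p\in F_Z$. If $n\ge3$, then $Z$ is not similar to $-Z$, so $B(p)=0$. If $n=2$, the two dimensions in Theorem~\ref{th1} are equal. In either case $G\cdot p$ has dimension $n^2+1$, so it is dense in $F_Z$. The irreducible pairs are dense among all pairs, and an invariant rational function is constant on the general fibres $F_Z$ of the commutator map. Therefore it is a rational function of $Z$.
\end{proof}

\section{Hermitian pairs}\label{sec7}

The group $G_\R$ preserves the set of pairs of Hermitian matrices. We will use a standard fact from perturbation theory. Let $X$ and $H$ be Hermitian, and let $e$ be the orthogonal projection onto an eigenspace of $X$. If $eHe$ is not a multiple of $e$, then $X+tH$ has more distinct eigenvalues than $X$ for small real $t\ne0$.

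\begin{proposition}\label{equalmult}
Let $(X,Y)$ be an irreducible Hermitian pair of size $n\ge2$ with commutator $Z$. Suppose that the number of distinct eigenvalues of $X$ is maximal on its $G_\R$-orbit. Then all eigenvalues of $X$ have the same multiplicity $m$, and $m\le\min(n_+,n_-)$.
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_N$ be the eigenspaces of $X$, with eigenvalues $x_a$ and projections $e_a$. By maximality, $e_aYe_a$ is a multiple of $e_a$. Since $X$ and $Y$ are not both scalar, we get $N\ge2$.

Each $e_b$ is a real polynomial in $X$. So the $G_\R$-orbit contains the pairs $(X+tY^3,Y)$ and $(X+t(Y+e_b)^3,\,Y+e_b)$ for all real $t$. It follows that, for $a\ne b$,
$$e_a(Y+e_b)^3e_a-e_aY^3e_a=(e_aYe_b)(e_aYe_b)^*$$
is a multiple of $e_a$. In the same way, $(e_aYe_b)^*(e_aYe_b)$ is a multiple of $e_b$. Thus each map $e_aYe_b:V_b\to V_a$ is either zero or bijective. By irreducibility, any two eigenspaces are joined by a chain of such bijections. So all of them have the same dimension $m$.

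We have $e_aZe_b=(x_a-x_b)\,e_aYe_b$. Hence $V_1$ is isotropic for the Hermitian form defined by $\sqrt{-1}\,Z$, and $V_1\cap\Ker Z=0$. This forces $m\le\min(n_+,n_-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
In Proposition~\ref{equalmult} the number $m$ divides $n$, so our assumption gives $m=1$. Thus the $G_\R$-orbit of an irreducible Hermitian pair with commutator $Z$ contains a pair whose first matrix has simple spectrum. This proves part 1.

For part 2, note that $Z$ has trace zero on any subspace invariant under $X$ and $Y$. So every pair with commutator $Z$ is irreducible. Since $n\ge3$, the spectrum of $Z$ is not symmetric about $0$. Therefore $B(p)=0$ for all such pairs.

Let $F_Z(\R)$ be the set of Hermitian pairs in $F_Z$. It is the set of fixed points of the antiholomorphic involution $(X,Y)\mapsto(X^*,Y^*)$ of the smooth variety $F_Z$, so it is a manifold of real dimension $n^2+1$. Take $p\in F_Z(\R)$. By part 1 and Theorem~\ref{th1}, the map $\C^M\to G\cdot p$ of Lemma~\ref{orbits} has rank $n^2+1$ at a general point, and hence at some point of $\R^M$. Near that point its restriction $\R^M\to F_Z(\R)$ is a submersion. So $G_\R\cdot p$ has an interior point, and therefore it is open in $F_Z(\R)$.

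It remains to find a connected subset of $F_Z(\R)$ which meets every $G_\R$-orbit. We take the set of pairs whose first matrix has simple spectrum. It consists of the points $\Phi(u,x,y,u^{-1}Zu)$, where $x_1<\dots<x_n$ are real, $y\in\R^n$, and $u$ is a unitary matrix such that $u^{-1}Zu$ has zero diagonal. The matrices with zero diagonal in the unitary conjugacy class of $Z$ form a fibre of the moment map of the diagonal torus. By \cite[Theorem 1]{At}, the fibres of the moment map of a Hamiltonian torus action on a compact connected symplectic manifold are connected. The centralizer of $Z$ in $\mathrm{U}(n)$ is connected as well. So the matrices $u$ form a connected set, which completes the proof.
\end{proof}

\section{Non-regular pairs}\label{sec8}

Etingof and Ginzburg \cite[Section 11]{EG} obtain the points of $\CC_N$ from modules over a rational Cherednik algebra, by taking $S_{N-1}$-invariants. We will replace the invariants by another isotypic component.

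\subsection{Modules over the Cherednik algebra}
Let $M=\C[S_N]$ be the left regular representation, and let $s_{ij}$ be the transpositions. Consider collections of operators $x_1,\dots,x_N,y_1,\dots,y_N$ on $M$ such that $wx_iw^{-1}=x_{w(i)}$ and $wy_iw^{-1}=y_{w(i)}$ for $w\in S_N$, and
\begin{equation}\label{cher}
[x_i,x_j]=[y_i,y_j]=0,\qquad [x_i,y_j]=-s_{ij}\ \ (i\ne j),\qquad [x_i,y_i]=\sum_{j\ne i}s_{ij}.
\end{equation}
The group $G$, acting on all the pairs $(x_i,y_i)$ at once, preserves these relations. Indeed, for $i\ne j$ the commutators
$$[x_i,y_j^r]=-\sum_{a+b=r-1}y_j^ay_i^b\,s_{ij},\qquad [x_i^r,y_j]=-\sum_{a+b=r-1}x_i^ax_j^b\,s_{ij}$$
are symmetric in $i$ and $j$. So the operators $x_i+P(y_i)$ commute with each other, and so do the operators $y_i+Q(x_i)$. The other relations are clearly preserved.

Choose distinct numbers $\lambda_1,\dots,\lambda_N$. The classical Dunkl operators at zero momentum give a solution of \eqref{cher} (see \cite[Section 4]{EG}):
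\begin{equation}\label{dunkl}
x_i\,w=\lambda_{w^{-1}(i)}\,w\quad(w\in S_N),\qquad y_i=\sum_{j\ne i}(x_i-x_j)^{-1}s_{ij}.
\end{equation}
Let $S_{N-1}$ be the stabilizer of $1$, and put $V:=\Hom_{S_{N-1}}(\tau,M)$. This space has dimension $Nm$. The operators $x_1$ and $y_1$ commute with $S_{N-1}$, so they define a pair $p_\tau=(X,Y)$ of operators on $V$.

\begin{lemma}\label{irred}
The pair $p_\tau$ is irreducible.
\end{lemma}

\begin{proof}
The $\lambda_a$-eigenspace $M_a$ of $x_1$ is spanned by the permutations $w$ with $w(a)=1$. The eigenspaces of $X$ are $V_a=\Hom_{S_{N-1}}(\tau,M_a)$. Let $w(b)=1$ and $a\ne b$. By \eqref{dunkl}, the component of $y_1w$ in $M_a$ is
$$(\lambda_a-\lambda_b)^{-1}s_{1,w(a)}\,w=(\lambda_a-\lambda_b)^{-1}\,w\,s_{ab}.$$
So the block $V_b\to V_a$ of $Y$ is, up to a non-zero scalar, right multiplication by $s_{ab}$. In particular, it is bijective.

For distinct $a,b\ne1$, the composite $V_1\to V_a\to V_b\to V_1$ is proportional to right multiplication by $s_{1a}s_{ab}s_{1b}=s_{ab}$. Now $M_1=\C[S_{N-1}]$, and $V_1$ is an irreducible right $S_{N-1}$-module. A subspace invariant under $X$ and $Y$ is the sum of its intersections with the $V_a$. These intersections are identified by the blocks of $Y$, and the one with $V_1$ is a submodule. Hence the subspace is $0$ or $V$.
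\end{proof}

\begin{lemma}\label{few}
For every $g\in G$, the first matrix of $g\cdot p_\tau$ has at most $N$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Consider the $G$-orbit of the collection \eqref{dunkl}. It is irreducible, and the operator $\prod_{i<j}(x_i-x_j)$ is invertible on a dense open subset of it. At a point of this subset, $S_N$ permutes the joint generalized eigenspaces of $x_1,\dots,x_N$ freely. Since $\dim M=N!$, these eigenspaces form a single $S_N$-orbit. So $x_1$ has exactly $N$ distinct eigenvalues on $M$, and at most $N$ on $V$. The last condition is closed, so it holds on the whole orbit.
\end{proof}

\subsection{Proof of Theorem~\ref{th4}}
The first assertion follows from Lemmas~\ref{irred} and \ref{few}. If $m\ge2$, it shows that $p_\tau$ is not regular.

By \eqref{cher}, the commutator $Z$ of $p_\tau$ is given by the Jucys--Murphy element $\sum_{j\ne1}s_{1j}$. Hence $Z$ is diagonalizable, and its eigenvalues are as follows (see \cite{OV}). Each Young diagram $\nu$ obtained by adding a box to $\tau$ contributes the content of that box, with multiplicity $\dim\nu$.

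Take $N=5$ and $\tau=(3,1)$, so that $m=3$. The diagrams $\nu$ are $(4,1)$, $(3,2)$ and $(3,1,1)$. They have dimensions $4,5,6$, and the added boxes have contents $3,0,-2$. So $Z$ lies in the class $\KK$ of the theorem. By Corollary~\ref{cor1}, the variety $\CC(\KK)$ also contains regular points, and these are not in the orbit of $p_\tau$. Finally, if a pair is self-adjoint for a nondegenerate bilinear form, then its commutator is similar to its negative. This is not the case for $Z$. \qed

\begin{appendix}
\section{Proof of Lemma~\ref{zerodiag}}

We refine the usual induction which brings a traceless matrix to zero diagonal form \cite{Fi}. For $n=2$, the matrix $Z$ is invertible and traceless, so it is conjugate to $\left(\begin{smallmatrix}0&1\\ d&0\end{smallmatrix}\right)$ with $d\ne0$.

Let $n\ge3$. Given a vector $v$ and a linear form $f$ with $f(v)=1$, let $\pi$ be the projection onto $\Ker f$ along $v$, and let $Z_1$ be the restriction of $\pi Z$ to $\Ker f$. It suffices to choose $v$ and $f$ so that
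\begin{equation}\label{choice}
f(Zv)=0,\qquad Zv\ne0,\qquad fZ\ne0,\qquad \mathrm{rk}\,Z_1\ge2.
\end{equation}
Indeed, $Z_1$ is then traceless. By induction, $\Ker f$ has a basis in which $Z_1$ is strongly connected with zero diagonal. Adjoining $v$ to this basis adds a zero diagonal entry, a non-zero row and a non-zero column. So the resulting matrix has the same two properties.

We take $v$ general. Since $Z$ is not scalar, $v$ and $Zv$ are linearly independent. The forms $f$ with $f(v)=1$ and $f(Zv)=0$ make up an affine space which spans the annihilator of $Zv$. Therefore a general such $f$ is non-zero on any given subspace which is not contained in $\C\,Zv$. We take $f$ general. As $\mathrm{rk}\,Z\ge2$, it is non-zero on $\im Z$. This gives the first three conditions in \eqref{choice}, and we check the last one in two cases.

Suppose that $Z$ is singular. Then $v\notin\im Z$. Moreover, $\Ker Z\not\subset\C\,Zv$, because $Zv$ is a general vector in a space of dimension at least two. So $f$ is non-zero on $\Ker Z$, which implies $Z(\Ker f)=\im Z$. The projection $\pi$ is injective on $\im Z$, and hence $\mathrm{rk}\,Z_1=\mathrm{rk}\,Z\geq 2$.

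Suppose that $Z$ is invertible. Then $\Ker Z_1=\C\,Z^{-1}v\cap\Ker f$. So $\mathrm{rk}\,Z_1\ge n-2$, which is enough for $n\ge4$. If $n=3$, then $Z^2$ is not scalar, since three numbers equal to $\pm\lambda\ne0$ cannot add up to zero. Hence $Z^{-1}v\notin\C\,Zv$, and so $f(Z^{-1}v)\ne0$. Thus $Z_1$ is invertible and has rank two. \qed
\end{appendix}

\end{document}
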